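\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill\rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Geometric structures forcing metrisability:\\ absorption by a countable atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize\noindent\textsc{Abstract.} Kapovich has asked which differential-geometric structures force a Hausdorff manifold to be paracompact. We give the complete answer for $G$-structures. Every connected manifold with a $G$-structure is metrisable if and only if the Lie algebra of $G$ is the direct sum of an algebra of finite type and some copies of $\gl(1,\C)$. No integrability is assumed, and for every other group there is an integrable counterexample. The same method shows that a merely continuous pseudo-Riemannian metric forces metrisability. This removes all differentiability from Geroch's theorem, and implies that every spacetime has a maximal $C^0$-extension.
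\end{quote}

\section{Introduction}\label{intro}

In this paper a manifold is a connected Hausdorff space with a smooth atlas, and no countability axiom is imposed. For such a space it is the same thing to be metrisable, paracompact, Lindel\"of or second countable. A \emph{chart} on an $n$-manifold $M$ will mean a smooth open embedding $\varphi\colon\R^n\to M$.

Some geometric structures cannot live on a non-metrisable manifold. Apart from Riemannian metrics, the oldest example is the structure of a Riemann surface (Rad\'o \cite{Rado}; see Cannon \cite{Cannon} for a quasiconformal version). Geroch \cite{Geroch} added Lorentzian metrics to the list, Marathe \cite{Marathe} metrics of any signature, and Kapovich \cite{Kapovich} Riemannian conformal structures in every dimension $n\ge2$. Other structures impose no such restriction. There are non-metrisable complex surfaces (Calabi and Rosenlicht \cite{CR}), and the cotangent bundle of the long ray is symplectic. This contrast led Kapovich to ask which differential-geometric structures imply paracompactness \cite[Question 2]{Kapovich}.

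We answer the question within the usual framework for structures of first order, which contains all the smooth examples just mentioned.

\begin{defn}
Let $G$ be a Lie subgroup of $GL(n,\R)$, with Lie algebra $\g$. A \emph{$G$-structure} on an $n$-manifold is a smooth principal $G$-subbundle of its frame bundle. It is \emph{integrable} if the manifold is covered by charts whose coordinate frames belong to it. The $k$-th \emph{prolongation} $\g^{(k)}$ is the space of symmetric $(k+1)$-linear maps $A\colon(\R^n)^{k+1}\to\R^n$ such that $A(\cdot,v_1,\dots,v_k)\in\g$ for all $v_1,\dots,v_k$. The algebra $\g$ has \emph{finite type} if $\g^{(k)}=0$ for some $k$.
\end{defn}

\begin{theorem}\label{main}
For a Lie subgroup $G\subset GL(n,\R)$ the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] every manifold with a $G$-structure is metrisable;
\item[{\rm (ii)}] every manifold with an integrable $G$-structure is metrisable;
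\item[{\rm (iii)}] $\g$ contains no matrix of rank one, and its complexification $\g_\C$ contains no nilpotent matrix of rank one;
\item[{\rm (iv)}] for some $m\ge0$ there is a decomposition $\R^n\cong\C^m\oplus W$ in which $\g=\gl(1,\C)^m\oplus\h$, where $\gl(1,\C)^m$ acts diagonally on $\C^m$ and $\h\subset\gl(W)$ has finite type.
\end{itemize}
\end{theorem}

Thus Rad\'o's theorem is the only source of metrisability among structures of infinite type. Since (i) and (ii) agree, the answer is also the same for any class of $G$-structures containing the integrable ones.

Two extreme cases of (iv)$\Rightarrow$(i) are known. When $m=0$, prolongation produces a parallelisable bundle over the manifold; we regard this case as folklore. When $m=1$ and $W=0$ we have Rad\'o's theorem. The difficulty lies in the remaining cases. There is then no canonical connection, and the plane fields corresponding to the factors $\C$ need not have any integral surfaces to which Rad\'o's theorem could be applied. Here are two instances.

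\begin{cor}\label{instances}
{\rm (a)} An almost complex manifold whose tangent bundle is a smooth direct sum of complex line bundles is metrisable.

{\rm (b)} Every almost contact $3$-manifold is metrisable, whereas in each odd dimension $\ge5$ there is a non-metrisable almost contact manifold.
\end{cor}

Our second result concerns regularity. The proofs of Geroch and Marathe use the Levi-Civita connection, and so need derivatives of the metric. Continuous Lorentzian metrics have since become important in general relativity, see for instance \cite{Sbierski}. Chru\'sciel and Grant point out in \cite[Remark 1.1]{CG} that Geroch's method does not apply to them, and therefore add paracompactness as a hypothesis. It turns out to be automatic.

\begin{theorem}\label{continuous}
A manifold carrying a continuous pseudo-Riemannian metric, of any signature, is metrisable.
\end{theorem}

By a \emph{$C^0$-extension} of such a manifold we mean a smooth isometric open embedding into a second countable manifold with a continuous metric.

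\begin{cor}\label{maximal}
Every manifold with a continuous pseudo-Riemannian metric has a $C^0$-extension which is maximal, i.e.\ all of whose own $C^0$-extensions are surjective.
\end{cor}

The method comes from the study of foliations on long manifolds by Baillif, Gabard and Gauld \cite{BGG}. They enlarge a separable open set $\omega$ times, each time swallowing countably many leaves, and a tube lemma shows that the limit has swallowed every leaf it meets \cite[Lemma 4.5 and Proposition 5.3]{BGG}. Rigidity is then read off at the frontier of this set. In our situation there may be no leaves, so we swallow \emph{charts} instead. The result is a second countable open set $U$ containing a good imitation of every chart of $M$. We then prove that a chart centred at a suitable frontier point of $U$ cannot be imitated without capturing its centre. Hence $U$ has no frontier, and $U=M$. The part of the tube lemma is played by a lemma on rectangles, valid for non-integrable plane fields.

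The counterexamples are presented in Section \ref{examples} and the tools are collected in Section \ref{basic}. Section \ref{absorption} contains the main argument, from which Theorem \ref{main} is deduced in Section \ref{consequences}. Section \ref{metrics} treats continuous metrics and needs only the first two lemmas of Section \ref{basic}. The linear algebra is postponed to Section \ref{appendix}.

\section{Revisiting two classical examples}\label{examples}

All the counterexamples we need come from the long ray or from the gluing used by Pr\"ufer and by Calabi and Rosenlicht.

\begin{prop}\label{counter}
If condition {\rm (iii)} of Theorem \ref{main} fails, then some non-metrisable manifold has an integrable $G$-structure.
\end{prop}

\begin{proof}
By Lemma \ref{dichotomy}, after a linear change of coordinates we are in one of two cases.

In the first case $\g$ contains ${\rm diag}(1,0,\dots,0)$, so $G$ contains ${\rm diag}(s,1,\dots,1)$ for all $s>0$. The open long ray $\mathbb L_+$ has a smooth structure \cite{Kneser}. The products of its increasing charts with the identity of $\R^{n-1}$ define an integrable $G$-structure on $\mathbb L_+\times\R^{n-1}$.

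In the second case $\R^n=\F\times\F\times\R^l$ with $\F=\R$ or $\C$, and $\g$ contains $(z,w,t)\mapsto(0,cz,0)$ for every $c\in\F$. So $G$ contains all the shears $(z,w,t)\mapsto(z,w+cz,t)$. Take a copy $X_c$ of $\R^n$ for each $c\in\F$, and for $z\ne0$ identify
$$(z,w,t)\in X_c\qquad\mbox{with}\qquad\Bigl(z,\;w+\frac{c-c'}{z},\;t\Bigr)\in X_{c'}.$$
The resulting space $X$ is connected, and the derivatives of the gluing maps are shears. The functions $z$ and $zw+c$ are well defined and continuous on $X$. Two points at which both functions agree lie in a common $X_c$, so $X$ is Hausdorff. The origins of the $X_c$ form an uncountable discrete subset, so $X$ is not second countable.
\end{proof}

\section{Basic results}\label{basic}

We begin with the closing-off argument.

\begin{defn}
Let $T$ be a finite family of tensor fields on $M$ and let $r\ge0$ be an integer such that $T$ is of class $C^r$. An open set $U\subset M$ \emph{absorbs $T$ to order $r$} if for every chart $\varphi$ and every compact $K\subset\varphi^{-1}(U)$ there are charts $\varphi_k$ such that
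$$\varphi_k(\R^n)\subset U,\qquad \varphi_k=\varphi\mbox{ near }K,\qquad \varphi_k^*T\to\varphi^*T\mbox{ in }C^r_{\rm loc}(\R^n).$$
\end{defn}

Observe that the convergence is required on all of $\R^n$, including the part that $\varphi$ sends outside $U$.

\begin{lemma}\label{closing}
Let $T$ and $r$ be as above, and let $S$ assign to each second countable open subset of $M$ another such subset. Then there are non-empty second countable open sets $U_0\subset U_1\subset\cdots$ with $S(U_j)\subset U_{j+1}$ whose union absorbs $T$ to order $r$.
\end{lemma}

\begin{proof}
Let $U_0$ be the image of a chart, and let $\mathcal O$ be the countable family of finite unions of rational open balls in $\R^n$. Suppose $U_j$ is given and let $O\in\mathcal O$. To each chart $\varphi$ with $\varphi(O)\subset U_j$ associate the pair
$$(\varphi|_O,\ \varphi^*T)\in C^\infty(O,U_j)\times C^r(\R^n,\R^N),$$
where $N$ is the number of components of $T$. With the usual weak topologies this product is separable and metrisable, because $U_j$ is second countable. So we may select countably many of these charts whose pairs are dense among all the pairs that occur. Do this for each $O$, and let $U_{j+1}$ be the union of $U_j$, $S(U_j)$ and the images of the selected charts. Put $U=\bigcup_jU_j$.

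Given $\varphi$ and $K$, choose $O\in\mathcal O$ with $K\subset O$ and $\overline O\subset\varphi^{-1}(U)$. By compactness $\varphi(O)\subset U_j$ for some $j$. Hence there are charts $\psi_k$ with image in $U$ such that $\psi_k|_O\to\varphi|_O$ and $\psi_k^*T\to\varphi^*T$. Let $\chi$ be a smooth function with compact support in $O$, equal to $1$ near $K$. For large $k$ the map $\psi_k^{-1}\varphi$ is defined near the support of $\chi$, and it tends there to the identity with all derivatives. So for large $k$
$$\theta_k={\rm id}+\chi\cdot(\psi_k^{-1}\varphi-{\rm id})$$
is a diffeomorphism of $\R^n$, and $\theta_k\to{\rm id}$ in $C^\infty$. The charts $\varphi_k=\psi_k\theta_k$ are as required.
\end{proof}

As in Bony's maximum principle \cite{Bony}, we probe a frontier by touching it with a ball. A \emph{contact element} of an open set $U$ is a pair $(x,\nu)$, with $x\notin U$ and $0\neq\nu\in T_x^*M$, for which there is a smooth function $h$ near $x$ with $h(x)=0$, $dh_x=\nu$ and $\{h<0\}\subset U$.

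\begin{lemma}\label{contact}
Every non-empty open set $U\ne M$ has a contact element $(x,\nu)$. If $\varphi$ is a chart with $\varphi(0)=x$ and $K\subset\R^n$ is a compact set on which $\nu\circ d\varphi_0<0$, then $\varphi(rK)\subset U$ for all small $r>0$.
\end{lemma}

\begin{proof}
As $M$ is connected, some chart meets both $U$ and its complement. In this chart take a point of $U$ and the largest open ball in $U$ centred at it. The boundary sphere contains a point $x\notin U$, and we let $h$ be a defining function of the ball. The last assertion holds because $h(\varphi(r\xi))=r\,\nu(d\varphi_0\xi)+o(r)$ uniformly on $K$.
\end{proof}

For the rest of this section and the next, $T$ is a smooth field of endomorphisms of $TM$ of rank two with $T^3=-T$. Then $\pi=-T^2$ is a projection, and
$$TM=L\oplus E,\qquad L={\rm im}\,\pi,\quad E=\ker\pi .$$
The plane field $L$ has the complex structure $T$, while $E$ carries no structure. Neither is assumed integrable. An \emph{$L$-curve} or \emph{$E$-curve} is a smooth curve tangent to $L$ or $E$.

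Write $\R^n=\C\times\R^d$, with points $(z,y)$, and put $T_0(z,y)=(iz,0)$. Let $Q$ be the closed ball of radius $30$ about the origin. Call a chart \emph{$\eps$-flat} if $\|\varphi^*T-T_0\|_{C^2(Q)}\le\eps$. We always take $\eps$ small in terms of $n$, and the constants implied by $O(\eps)$ depend only on $n$. In an $\eps$-flat chart, $L$ is given over $Q$ by an equation $dy=\alpha\,dz$ and $E$ by an equation $dz=\beta\,dy$, where $\alpha$ and $\beta$ are fields of real linear maps which are $O(\eps)$ in $C^1$. In any chart we put
$$B(X,Y)=(\partial_Y\pi)X-(\partial_X\pi)Y .$$
In an $\eps$-flat chart the coefficients of $B$ are $O(\eps)$ in $C^1(Q)$.

A \emph{rectangle} is a $C^1$ map $\Phi\colon[0,1]^2\to M$, with continuous mixed derivative $\Phi_{ts}=\Phi_{st}$, such that $\Phi_t\in L$ and $\Phi_s\in E$. Its \emph{sides} are $\Phi(\cdot,0)$ and $\Phi(0,\cdot)$. For foliations such maps appear in \cite{BH}.

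\begin{lemma}[Rectangle Lemma]\label{rectangle}
Let $\varphi$ be $\eps$-flat. In this chart let $\sigma$ be an $L$-curve and $\tau$ an $E$-curve, both defined on $[0,1]$, of speed at most $10$, and starting at a point $p$ with $|p|\le2$. Then there is exactly one rectangle $\Phi$ in $M$ with sides $\sigma$ and $\tau$. It lies in $\varphi({\rm int}\,Q)$, depends continuously on $\tau$ in the $C^1$ topology, and in the chart satisfies
$$\Phi(t,s)=\sigma(t)+\tau(s)-p+O(\eps).$$
\end{lemma}

\begin{proof}
Write $\pi_t,\pi_s$ for the derivatives of $\pi\circ\Phi$. Differentiating $\pi\Phi_s=0$ in $t$ and $(1-\pi)\Phi_t=0$ in $s$, and adding, shows that a rectangle lying in a chart satisfies
\begin{equation}\label{goursat}
\Phi_{ts}=\pi_s\Phi_t-\pi_t\Phi_s=B(\Phi_t,\Phi_s).
\end{equation}
On the closed unit ball of $C^1([0,1]^2,\R^n)$ centred at $\sigma(t)+\tau(s)-p$, consider the operator
$$\Phi\longmapsto\sigma(t)+\tau(s)-p+\int_0^t\!\!\int_0^sB(\Phi_t,\Phi_s).$$
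The maps in this ball have values in ${\rm int}\,Q$ and bounded derivatives. So the double integral has $C^1$ norm $O(\eps)$ and is $O(\eps)$-Lipschitz in $\Phi$. The contraction principle gives a solution of (\ref{goursat}) with the stated sides, estimate and continuity.

To see that it is a rectangle, put $a=\pi\Phi_s$ and $b=(1-\pi)\Phi_t$. From $\pi^2=\pi$ we get $(1-\pi)\pi_t=\pi_t\pi$ and $\pi\pi_s=\pi_s(1-\pi)$, so (\ref{goursat}) gives
$$a_t=\pi_ta+\pi_sb,\qquad b_s=-\pi_ta-\pi_sb .$$
Also $a(0,s)=0$ and $b(t,0)=0$. The maximum $D(r)$ of $|a|+|b|$ on $\{t+s\le r\}$ therefore satisfies $D(r)\le{\rm const}\int_0^rD$, and vanishes by Gronwall's lemma.

Let $\widetilde\Phi$ be another rectangle in $M$ with the same sides. Since $M$ is Hausdorff, there is a largest $s_0$ such that $\Phi=\widetilde\Phi$ on $[0,1]\times[0,s_0]$. If $s_0<1$, then on a thin strip above $s_0$ both maps lie in the chart and solve (\ref{goursat}), with the same data on $t=0$ and on $s=s_0$. The same Gronwall argument, applied to their difference and its first derivatives, shows that they agree on the strip. This contradicts the choice of $s_0$.
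\end{proof}

The next lemma says that, along $L$-curves, a change of charts distorts volume only through its effect on $L$.

\begin{lemma}\label{jacobian}
Let $\varphi,\varphi'$ be $\eps$-flat. Let $c$ be an $L$-curve in $\varphi(Q)\cap\varphi'(Q)$, of length at most $10$ in each chart, starting at a point near which $\varphi=\varphi'$. Let $X\in L$ be a non-zero vector at the end of $c$, and let $\lambda$ be its length in $\varphi'$ divided by its length in $\varphi$. Then at this point
$$|\det d(\varphi'^{-1}\varphi)|=(1+O(\eps))\lambda^2 .$$
\end{lemma}

\begin{proof}
For sections $X$ of $L$ and $Y$ of $E$, the formula $\nabla_XY=(1-\pi)[X,Y]$ defines a partial connection on $E$ in the directions of $L$ (Bott's connection). In any chart it reads $\nabla_XY=\partial_XY-B(X,Y)$. So parallel transport along $c$ is intrinsic, and is given in both charts by $\dot Y=B(\dot c,Y)$. Transport the vectors $(1-\pi)(0,e_i)$, $1\le i\le d$, from the start of $c$. The resulting vectors $Y_i$ equal $(0,e_i)+O(\eps)$ in both charts.

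Normalise $X$ to have length $1$ in $\varphi$. In that chart $X=(\omega,0)+O(\eps)$ and $TX=(i\omega,0)+O(\eps)$ with $|\omega|=1$. The same holds in $\varphi'$ for $X/\lambda$ and $TX/\lambda$, with another $\omega$. Hence $\det(X,TX,Y_1,\dots,Y_d)$ is $1+O(\eps)$ in $\varphi$ and $(1+O(\eps))\lambda^2$ in $\varphi'$.
\end{proof}

Finally we need a maximum principle for functions defined through two charts at once.

\begin{lemma}\label{maximum}
Let $\varphi,\varphi'$ be $\eps$-flat, with coordinates $(z,y)$ and $(z',y')$. Let $A=5000$ and $|y_*|\le1$. Then
$$u=|z|^2-A|y|^2+|z'|^2-A|y'-y_*|^2$$
has no local maximum in $\varphi({\rm int}\,Q)\cap\varphi'({\rm int}\,Q)$.
\end{lemma}

\begin{proof}
For a smooth function $f$ and $X\in L$ put $\Delta f(X)=-d(df\circ T)(X,TX)$. This is intrinsic and linear in $f$. In an $\eps$-flat chart,
$$\Delta f(X)={\rm Hess}f(X,X)+{\rm Hess}f(TX,TX)+O(\eps)\,|df|\,|X|^2 .$$
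So $\Delta f(X)\le0$ at a local maximum of $f$. For $f=|z|^2-A|y|^2$ the formula gives $\Delta f(X)=(4+O(\eps))|X|^2$. The other half of $u$ is treated in the same way in the chart $\varphi'$. Thus $\Delta u(X)>0$ for $X\ne0$.
\end{proof}

\section{Absorption along a complex line field}\label{absorption}

We now show that two almost flat charts which agree on a little less than a half-space must overlap at the centre. The half-space has to be transverse to $L$.

\begin{prop}\label{overlap}
There are $\delta,\eps>0$, depending only on $n$, with the following property. If two $\eps$-flat charts $\varphi,\varphi'$ agree near
$$K=\{(z,y)\in Q:{\rm Re}\,z\le-\delta\},$$
then $\varphi(0)\in\varphi'(\R^n)$.
\end{prop}

\begin{proof}
Let $\omega_k$ be the volume of the unit ball of $\R^k$, with $\omega_0=1$. Fix $\delta>0$ so that
\begin{equation}\label{delta}
\omega_d\log\frac1{3\delta}>16\pi\,3^n\omega_n .
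\end{equation}
(Here and in Step 1, $\pi$ is the number.) Then take $\eps$ much smaller than $\delta$. Put $V=\varphi({\rm int}\,Q)$ and $V'=\varphi'({\rm int}\,Q)$, with coordinates $(z,y)$ and $(z',y')$. Since $\varphi=\varphi'$ on $K$, we have:

\smallskip
\noindent $(*)$ \emph{at a point of $V\cap V'$, either $(z,y)=(z',y')$, or both ${\rm Re}\,z$ and ${\rm Re}\,z'$ exceed $-\delta$.}
\smallskip

For $3\delta<\rho<1$ and $|y_0|<1$ let $c_{\rho,y_0}\colon[0,2\pi]\to V$ be the $L$-curve which starts at $(-\rho,y_0)$ and has $z=-\rho e^{i\theta}$. We call it a \emph{circle}, although it need not close up. Along it $y=y_0+O(\eps)$.

\medskip
\noindent{\bf Step 1.} \emph{Some circle lies in $V'$ and has length less than $1$ in the chart $\varphi'$.}

\smallskip
This is a length--area argument. Suppose there is no such circle. Each circle starts in $V'$. An initial arc in $V'$ of $\varphi'$-length at most $1$ stays in the image under $\varphi'$ of the closed ball of radius $3$. This image is compact, hence closed in $M$. So each circle has an initial arc $0\le\theta\le\theta_0(\rho,y_0)$ in $V'$ of $\varphi'$-length exactly $1$.

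Let $\Omega$ be the open set of triples $(\rho,\theta,y_0)$ with $0<\theta<\theta_0(\rho,y_0)$. On $\Omega$ let $\lambda$ be the speed of the circle in $\varphi'$ divided by its speed in $\varphi$. The latter is at most $2\rho$, so the Cauchy--Schwarz inequality gives
$$1\le\Bigl(2\rho\int_0^{\theta_0}\lambda\,d\theta\Bigr)^2\le8\pi\rho^2\int_0^{\theta_0}\lambda^2\,d\theta .$$
Dividing by $\rho$ and integrating,
$$\int_\Omega\lambda^2\rho\,d\rho\,d\theta\,dy_0\ \ge\ \frac{\omega_d}{8\pi}\log\frac1{3\delta}.$$

On the other hand, the map $(\rho,\theta,y_0)\mapsto c_{\rho,y_0}(\theta)$ is injective on $\Omega$. Indeed $z$ determines $\rho$ and $\theta$, and then $y$ determines $y_0$. Its Jacobian in the chart $\varphi$ is $(1+O(\eps))\rho$, because $\partial y/\partial y_0=1+O(\eps)$. By Lemma \ref{jacobian} its Jacobian in the chart $\varphi'$ is at least $\lambda^2\rho/2$. In that chart its image lies in the ball of radius $3$. So the integral is at most $2\cdot3^n\omega_n$, contradicting (\ref{delta}).

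\medskip
Fix such a circle $c=c_{\rho,y_0}$, and let $D$ be the closed ball of radius $2$ in $\R^d$.

\medskip
\noindent{\bf Step 2.} \emph{There are loops $\zeta,\zeta'\colon\mathbb S^1\to\C$ and a continuous map $\Psi\colon\mathbb S^1\times D\to V\cap V'$, the \emph{wall}, such that}
\begin{equation}\label{wall}
\varphi^{-1}\Psi(t,w)=(\zeta(t),w)+O(\eps),\qquad \varphi'^{-1}\Psi(t,w)=(\zeta'(t),w)+O(\eps).
\end{equation}
\emph{The loop $\zeta$ goes once round the circle $|z|=\rho$. The loop $\zeta'$ lies in $|z'|\le2$, keeps distance at least $\delta$ from $-2\delta$, and winds once round this point.}

\smallskip
Reparametrise $c$ on $[0,1]$ proportionally to the sum of its arc lengths in the two charts. Its speed is then at most $10$ in both. For $w\in D$ let $\tau_w$ be the $E$-curve which starts at $c(0)$ and has $y=y_0+s(w-y_0)$, $0\le s\le1$. Along it $z=-\rho+O(\eps)$. So it lies in $\varphi(K)$ and has the same expression in both charts.

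Apply Lemma \ref{rectangle} to $c$ and $\tau_w$ in each chart. By uniqueness we obtain the same rectangle $\Phi^w$ twice. Put $\Psi(t,w)=\Phi^w(t,1)$, $\zeta=z\circ c$ and $\zeta'=z'\circ c$. Both $y$ and $y'$ equal $y_0+O(\eps)$ along $c$, so (\ref{wall}) holds for $t\in[0,1]$.

By $(*)$ both $\zeta$ and $\zeta'$ begin and end at $-\rho$. The points $\Psi(1,w)$ and $\Psi(0,w)$ have coordinates $(-\rho,w)+O(\eps)$, which lie in the convex set $K$. Joining them by a straight segment, and keeping $\zeta=\zeta'=-\rho$ meanwhile, we close up the parameter interval to a circle without spoiling (\ref{wall}).

We have $|\zeta'|\le2$ because $c$ has $\varphi'$-length less than $1$. By $(*)$, for each $t$ either $\zeta(t)=\zeta'(t)$ or both have real part greater than $-\delta$. Hence the linear homotopy from $\zeta$ to $\zeta'$ keeps distance at least $\delta$ from $-2\delta$. This completes Step 2.

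\medskip
Let $\Sigma$ be the image of $\Psi$, and let $\gamma$ be the segment from $(-2\delta,0)$ to $(0,0)$ in the chart $\varphi$.

\medskip
\noindent{\bf Step 3.} \emph{There is a union $I$ of components of $(V\cap\{|y|<1\})-\Sigma$ which lies in $\{|z|\le3\}$ and contains $\gamma$. There is a union $I'$ of components of $(V'\cap\{|y'|<1\})-\Sigma$ which lies in $\{|z'|\le3\}$ and contains the initial point of $\gamma$.}

\smallskip
Regard $\mathbb S^1$ as the boundary of the closed unit disc $\mathbb B^2$, and define $\widehat\Psi\colon\mathbb B^2\times D\to\R^n$ by
$$\widehat\Psi(rt,w)=(1-r)(0,w)+r\,\varphi^{-1}\Psi(t,w)\qquad(0\le r\le1,\ t\in\mathbb S^1).$$
Its $y$-component is $w+O(\eps)$. So a point $(z,y)\notin\varphi^{-1}(\Sigma)$ with $|y|<1$ is not in the image of the boundary, and the Brouwer degree of $\widehat\Psi$ at this point is defined. The degree is locally constant, and it vanishes if $|z|>3$. If $z$ is at distance at least $\delta$ from $\zeta$, then by (\ref{wall}) the point is off the wall. Moreover a linear homotopy to $(rt,w)\mapsto(r\zeta(t),w)$ shows that the degree is then the winding number of $\zeta$ round $z$.

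Let $I$ be the set where the degree is non-zero, and define $I'$ in the same way using $\varphi'$ and $\zeta'$. The assertions follow from Step 2 and from $\rho>3\delta$.

\medskip
The wall thus confines $z'$ along $\gamma$. We must still prevent $\gamma$ from escaping through its open ends.

\medskip
\noindent{\bf Step 4.} \emph{If $q\in I\cap I'$ satisfies $y(q)=0$ and $|y'(q)|<1/2$, then $|y'(q)|\le1/4$.}

\smallskip
Let $u$ be the function of Lemma \ref{maximum} with $y_*=y'(q)$. The closure of $I\cap I'$ in $M$ lies in the images of $\{|z|\le3,\ |y|\le1\}$ under both charts. So it is a compact subset of $V\cap V'$, and $u$ attains a maximum on it, say at $q_1$. Since $u(q_1)\ge u(q)\ge0$, at $q_1$ we have $A(|y|^2+|y'-y_*|^2)\le18$. Therefore
$$|y(q_1)|\le1/16,\qquad|y'(q_1)-y_*|\le1/16 .$$
In particular $|y|<1$ and $|y'|<1$ at $q_1$. If $q_1$ were not in $\Sigma$, Step 3 would put it in the open set $I\cap I'$, contrary to Lemma \ref{maximum}. So $q_1\in\Sigma$, and $y(q_1)-y'(q_1)=O(\eps)$ by (\ref{wall}). Hence $|y_*|\le1/8+O(\eps)\le1/4$.

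\medskip
\noindent{\bf Step 5.} \emph{The segment $\gamma$ lies in $V'$.}

\smallskip
Consider the set of points of $\gamma$ which lie in $I'$ and have $|y'|<1/2$. It is open in $\gamma$ and contains the initial point. By Step 4 it lies in the compact set $\varphi'(\{|z'|\le3,\ |y'|\le1/4\})$, and so does any of its limit points. Such a limit point is not in $\Sigma$, because $\gamma\subset I$. It therefore belongs to $I'$. So the set is also closed, and is all of $\gamma$. In particular $\varphi(0)\in V'$.
\end{proof}

\begin{cor}\label{tangent}
If $U$ absorbs $T$ to order $2$ and $(x,\nu)$ is a contact element of $U$, then $\nu$ vanishes on $L_x$.
\end{cor}

\begin{proof}
Suppose not, and let $\delta$, $\eps$ and $K$ be as in Proposition \ref{overlap}. Choose a chart with $\varphi(0)=x$ and $(\varphi^*T)(0)=T_0$. The maps $(z,y)\mapsto(\kappa z,\mu y)$, with $\kappa\in\C-\{0\}$ and $\mu>0$, commute with $T_0$. Composing with one of them, we may assume that in the chart $\nu={\rm Re}\,z+\ell(y)$ with $|\ell|<\delta$ on $Q$. Then $\nu<0$ on $K$.

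Put $\varphi_r(\xi)=\varphi(r\xi)$, so that $(\varphi_r^*T)(\xi)=(\varphi^*T)(r\xi)$. For small $r$ the chart $\varphi_r$ is $(\eps/2)$-flat, and $\varphi_r(K)\subset U$ by Lemma \ref{contact}. Absorption provides an $\eps$-flat chart with image in $U$ which agrees with $\varphi_r$ near $K$. By Proposition \ref{overlap} this image contains $x$, which is absurd since $x\notin U$.
\end{proof}

\section{Consequences of absorption}\label{consequences}

To deal with the summand of finite type we recall the prolongation of a $G$-structure $P\to M$; see \cite[Chapter VII]{Sternberg} or \cite[Chapter I, \S5]{Kobayashi}. There is a tower
$$M\leftarrow P=P_0\leftarrow P_1\leftarrow P_2\leftarrow\cdots$$
in which $P_{k+1}\to P_k$ is a principal bundle whose group is the vector space $\g^{(k+1)}$. The points of $P_{k+1}$ over $p\in P_k$ are linear isomorphisms
$$f\colon\R^n\oplus\g\oplus\g^{(1)}\oplus\dots\oplus\g^{(k)}\to T_pP_k ,$$
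with the following two properties for $v\in\R^n$.
\begin{itemize}
\item The vector $f(v)$ projects to $u(v)\in TM$, where $u\in P_0$ is the frame below $p$.
\item The action of $A\in\g^{(k+1)}$ replaces $f(v)$ by $f(v+A(v))$, where $A(v)\in\g^{(k)}$ is the contraction of $A$ with $v$.
\end{itemize}
The construction is local once complements have been chosen in certain fixed vector spaces, so it does not require paracompactness.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is trivial, (ii)$\Rightarrow$(iii) is Proposition \ref{counter}, and (iii)$\Rightarrow$(iv) is Lemma \ref{splitting}. Assume (iv), and let $P\to M$ be a $G$-structure.

If $G^0$ is the identity component of $G$, then a component of $P/G^0$ is a covering of $M$ with a $G^0$-structure. If this covering is Lindel\"of then so is $M$. So we may assume that $G$ is connected. It then preserves $W$ and commutes with multiplication by $i$ on each factor of $\C^m$, extended by zero on the other summands. These endomorphisms define tensor fields $T_1,\dots,T_m$ on $M$, of rank two and with $T_j^3=-T_j$. If $L_j$ is the image of $T_j$, then
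$$T_xM=(L_1)_x\oplus\dots\oplus(L_m)_x\oplus u(W)\qquad\mbox{for every }u\in P_x .$$

\noindent{\bf Step 1.} \emph{For some $k$, each $w\in W$ determines a smooth vector field $H_w$ on $P_k$ whose value at a point over the frame $u$ projects to $u(w)$.}

\smallskip
Choose $k$ with $\h^{(k+1)}=0$ and let $A\in\g^{(k+1)}$. Elements of $\g$ preserve both $\C^m$ and $W$, and $A$ is symmetric. So $A$ takes its value in $W$ if some argument is in $W$, and in $\C^m$ if some argument is in $\C^m$. It therefore vanishes on mixed arguments. Its restriction to $W$ belongs to $\h^{(k+1)}$, and so vanishes too. Thus $A(w)=0$ for $w\in W$. Consequently $H_w(p)=f(w)$ does not depend on the choice of $f\in P_{k+1}$ over $p$.

\medskip
\noindent{\bf Step 2.} \emph{The manifold $M$ is second countable.}

\smallskip
Fix a basis of $W$. For a second countable open set $O\subset M$, let $S(O)$ be the projection to $M$ of the union of all maximal integral curves which meet $P_k|_O$, of the fields $H_w$ with $w$ in this basis. The set $S(O)$ is open. It is a finite union of continuous images of open subsets of the second countable space $\R\times P_k|_O$. So it is Lindel\"of, and hence second countable.

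Lemma \ref{closing} gives a second countable open set $U=\bigcup_jU_j$ which absorbs $T_1,\dots,T_m$ to order $2$, with $S(U_j)\subset U_{j+1}$. Suppose that $U\neq M$ and let $(x,\nu)$ be a contact element. By Corollary \ref{tangent}, $\nu$ vanishes on each $(L_j)_x$. So for $u\in P_x$ there is a basis vector $w$ with $\nu(u(w))\ne0$. An integral curve of $H_w$ through a point over $u$ projects to a curve through $x$ on whose velocity $\nu$ does not vanish. This curve enters $U$, so it meets some $U_j$, and so it lies in $S(U_j)\subset U$. Thus $x\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{instances}]
In (a) we have a $G$-structure with $G=GL(1,\C)^m$, which satisfies (iv). An almost contact structure in dimension $2k+1$ is a $G$-structure with $G=GL(k,\C)\times\{1\}$. For $k=1$ this group satisfies (iv) with $\h=0$. For $k\ge2$ the algebra $\g_\C$ contains nilpotent matrices of rank one, so (iii) fails.
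\end{proof}

{\it Note.} The conformal algebra $\mathfrak{co}(p,q)$ has finite type when $p+q\ge3$, equals $\gl(1,\C)$ for definite signature in dimension two, and contains a matrix of rank one in the remaining cases. So a smooth conformal structure forces metrisability except in dimension one and in signature $(1,1)$.

\section{Continuous metrics}\label{metrics}

For a continuous metric there is no prolongation, and the isometry group of an indefinite form is not compact. A change between two almost isometric charts can therefore have arbitrarily large derivative. We get round this by exchanging the negative coordinates of the two charts, a device familiar from the theory of monotone operators \cite{Minty}. This turns the change of charts into an almost isometric map of \emph{Euclidean} space, to which a soft form of John's rigidity theorem \cite{John} applies.

\medskip
\begin{proof}[Proof of Theorem \ref{continuous}]
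Let $g$ be the metric. By Lemma \ref{closing} there is a non-empty second countable open set $U$ which absorbs $g$ to order $0$. Suppose that $U\ne M$ and let $(x,\nu)$ be a contact element. Write $\R^n=\R^p\times\R^q$, with coordinates $(a,b)$ and the form $\eta=|da|^2-|db|^2$. Choose a chart centred at $x$ in which $g$ equals $\eta$ at the origin. Let $e$ be the Euclidean unit vector for which, in this chart, $\nu$ is a negative multiple of $\langle e,\cdot\rangle$. Let $K$ be the closed ball of radius $1/2$ about $e$, so that $\nu<0$ on $K$. As before, $Q$ is the closed ball of radius $30$ about the origin.

Let $0<\eps\le1/4$. Rescale the chart by a small factor $r$, and apply Lemma \ref{contact} and then absorption. We obtain charts $\varphi,\varphi'$ which agree on $K$, with $\varphi(0)=x$ and $\varphi'(\R^n)\subset U$, such that in each of them
\begin{equation}\label{almost}
|r^{-2}g(X,X)-\eta(X,X)|\le\eps|X|^2\qquad\mbox{over }Q .
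\end{equation}
Put $N=\varphi({\rm int}\,Q)\cap\varphi'({\rm int}\,Q)$. On $N$ we have two sets of coordinates, $(a,b)$ and $(a',b')$, and two Euclidean norms, $|X|$ and $|X|'$. Define $f,f'\colon N\to\R^n$ by
$$f=(a,b'),\qquad f'=(a',b),$$
and put $\kappa=\sqrt{(1+\eps)/(1-\eps)}<4/3$.

\medskip
\noindent{\bf Step 1.} \emph{The maps $f$ and $f'$ have smooth sections $s$ and $s'$ over the open ball $B(e,4)$, both equal to $\varphi$ on $K$.}

\smallskip
For a vector $X$ tangent to $N$ we have $|df(X)|^2+|df'(X)|^2=|X|^2+|X|'^2$. Also $|df(X)|^2-|df'(X)|^2$ is the difference between the values of $\eta(X,X)$ in the two charts. By (\ref{almost}) this difference is at most $\eps(|X|^2+|X|'^2)$ in absolute value. Hence
\begin{equation}\label{compare}
\kappa^{-1}|df(X)|\le|df'(X)|\le\kappa|df(X)| ,
\end{equation}
and each of $|X|$, $|X|'$ is at most twice each of $|df(X)|$, $|df'(X)|$. In particular $f$ and $f'$ are local diffeomorphisms.

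Consider a segment of length less than $4$ starting at $e$, and lift it through $f$ or $f'$ starting at $\varphi(e)$. As long as the lift exists, its coordinates in both charts have norm at most $9$. These conditions define a compact subset of $N$, because $M$ is Hausdorff. So the whole segment lifts. The lift solves a differential equation depending smoothly on the segment, and its end point defines the required section. On $K$ we have $f\varphi=f'\varphi={\rm id}$, so there both sections equal $\varphi$.

\medskip
\noindent{\bf Step 2.} \emph{If $\eps$ is small enough, then $\Theta=f's$ satisfies $|\Theta(\xi)-\xi|<1$ whenever $|\xi|\le1$.}

\smallskip
By (\ref{compare}), $\Theta$ and $\Theta'=fs'$ are $\kappa$-Lipschitz on $B(e,4)$. Both fix $K$ pointwise, so $\Theta$ maps $B(e,3)$ into $B(e,4)$. On $B(e,3)$ the maps $s$ and $s'\Theta$ are lifts of $\Theta$ through $f'$ which agree at $e$. They therefore coincide, and $\Theta'\Theta={\rm id}$ there. Thus $\Theta$ is $\kappa$-bi-Lipschitz on $B(e,3)$.

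Let $\eps\to0$. By the Arzel\`a--Ascoli theorem, every sequence of such maps has a subsequence converging to a distance-preserving map $B(e,3)\to\R^n$ which fixes $K$ pointwise. This limit is the identity, since a point of $\R^n$ is determined by its distances from the points of $K$. As the closed unit ball lies in $B(e,3)$, the claim follows.

\medskip
\noindent{\bf Step 3.} \emph{The point $x$ belongs to $N$.}

\smallskip
The $a$-component of $\varphi^{-1}s(\xi)$ is that of $\xi$, and its $b$-component is that of $\Theta(\xi)$. By Step 2 the map $\xi\mapsto\xi-\varphi^{-1}s(\xi)$ sends the closed unit ball into itself. At a fixed point, which exists by Brouwer's theorem, we have $s(\xi)=\varphi(0)=x$.

Since $N\subset U$, this contradicts $x\notin U$. Hence $U=M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
The given manifold $M_0$ is second countable by Theorem \ref{continuous}. Suppose that none of its $C^0$-extensions is maximal. Construct a strictly increasing chain of extensions $\langle M_\alpha:\alpha<\omega_1\rangle$, taking a proper extension at each successor ordinal and the union at each limit. All the $M_\alpha$ are second countable. The union of the whole chain is a connected Hausdorff manifold with a continuous pseudo-Riemannian metric. Its open cover by the $M_\alpha$ has no countable subcover, contradicting Theorem \ref{continuous}.
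\end{proof}

The proof of Theorem \ref{main} uses smoothness in an essential way, and that of Theorem \ref{continuous} is special to orthogonal groups. We do not know the answer to the following.

\begin{ques}
Does Theorem \ref{main} remain true for $G$-structures which are only continuous?
\end{ques}

\section{Appended linear algebra}\label{appendix}

We write $v\otimes\xi$ for the map $x\mapsto\xi(x)v$. The algebra $\g_\C$ is stable under complex conjugation, and its real elements are those of $\g$.

\begin{lemma}\label{dichotomy}
Suppose that condition {\rm (iii)} of Theorem \ref{main} fails. Then in suitable linear coordinates either $\g$ contains ${\rm diag}(1,0,\dots,0)$, or $\R^n=\F\times\F\times\R^l$ with $\F=\R$ or $\C$ and $\g$ contains $(z,w,t)\mapsto(0,cz,0)$ for every $c\in\F$.
\end{lemma}

\begin{proof}
If $\g$ contains $v\otimes\xi\ne0$, we have the first alternative when $\xi(v)\ne0$ and the second, with $\F=\R$, when $\xi(v)=0$. So assume that $\g$ has no element of rank one, and that $\g_\C$ contains $Z=v\otimes\xi\ne0$ with $\xi(v)=0$. Neither $v$ nor $\xi$ is a multiple of a real vector or covector, since otherwise the real or imaginary part of $Z$ would have rank one.

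We claim that $\xi(\bar v)=0$. If not, rescale $\xi$ so that $\xi(\bar v)=1$. Then $[Z,\bar Z]=v\otimes\bar\xi-\bar v\otimes\xi$, and
$$Z-\bar Z-[Z,\bar Z]=(v+\bar v)\otimes(\xi-\bar\xi)$$
is $i$ times a real matrix of rank one, contrary to our assumption.

Thus $\xi\colon\R^n\to\C$ is surjective, and $\iota(w)={\rm Re}(wv)$ embeds $\C$ in its kernel. For $c\in\C$ the element ${\rm Re}(cZ)\in\g$ is $x\mapsto\iota(c\,\xi(x))$. This is the second alternative with $\F=\C$.
\end{proof}

For the last lemma we quote Spencer's criterion: \emph{a real linear Lie algebra has finite type if and only if its complexification contains no matrix of rank one} (see \cite{GQS,Spencer}, and \cite{DR} for a statement in this form).

\begin{lemma}\label{splitting}
Condition {\rm (iii)} of Theorem \ref{main} implies condition {\rm (iv)}.
\end{lemma}

\begin{proof}
By (iii), each element of rank one in $\g_\C$ is a multiple of an idempotent. Let $Z\in\g_\C$ be an idempotent of rank one, and let $X\in\g_\C$. Then
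$$[Z,X]=ZX(1-Z)-(1-Z)XZ,\qquad[Z,[Z,X]]=ZX(1-Z)+(1-Z)XZ .$$
So $ZX(1-Z)$ and $(1-Z)XZ$ belong to $\g_\C$. They have square zero and rank at most one, so they vanish by (iii). Hence $Z$ is central in $\g_\C$.

Two commuting idempotents of rank one either coincide or have product zero. So $\g_\C$ contains only finitely many of them. None is real, and we may list them as $Z_1,\bar Z_1,\dots,Z_m,\bar Z_m$. The matrices $Z_j+\bar Z_j$ and $i(Z_j-\bar Z_j)$ belong to $\g$. The first is a projection onto a plane and the second is a complex structure on that plane. We obtain $\R^n\cong\C^m\oplus W$ with $W=\bigcap_j\ker(Z_j+\bar Z_j)$, and $\gl(1,\C)^m\subset\g$.

Any $X\in\g$ commutes with the $Z_j$. So it preserves $W$, and $XZ_j=c_jZ_j$ for some $c_j\in\C$. The element $X-\sum_j(c_jZ_j+\bar c_j\bar Z_j)$ of $\g$ vanishes on $\C^m$. Hence $\g=\gl(1,\C)^m\oplus\h$ with $\h\subset\gl(W)$. An element of rank one in $\h_\C$ would be a multiple of some $Z_j$ or $\bar Z_j$, which is impossible. By Spencer's criterion $\h$ has finite type.
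\end{proof}

\end{document}
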